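\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,hyperref}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Entropic hypoellipticity and hypocoercivity\\ from one Hankel form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the general hypoellipticity and hypocoercivity theorems of Monmarch\'e's generalized $\Gamma$ calculus, for all admissible entropies and any number of commutators, with explicit constants. The first theorem is the maximum principle for a single Hankel quadratic form, written in closed form. The second follows by integrating the first. We also recover the optimal rate of convergence of Ornstein--Uhlenbeck processes, and the log-Sobolev inequality with constant $O(N^2)$ for chains of $N$ particles.
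\end{abstract}

\section{Introduction and overview}

Consider a diffusion generator on $\R^d$ and its carr\'e du champ,
\[
L=B_0+\sum_{j=1}^r B_j^2,\qquad \Gamma f=\sum_{j=1}^r|B_jf|^2,
\]
and let $(P_t)_{t\ge0}$ be its semigroup. Under a curvature bound, the calculus of Bakry and \'Emery \cite{BE} controls $\Gamma(P_tf)$ by an entropy of $f$. If the noise is degenerate, $\Gamma$ sees only some directions $C_0$. The other ones, $C_1,\dots,C_N$, are reached by taking successive brackets with $B_0$. H\'erau \cite{Herau} and Villani \cite{Villani} showed how to exploit these brackets by adding mixed terms $C_{i-1}f\cdot C_if$ to the entropy.

Monmarch\'e \cite{M} obtained a pointwise version of this theory, which involves no adjoint operator and applies to the entropy of any admissible convex function $a$. His two general results \cite[Theorems 9 and 10]{M} are the regularization estimate
\[
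a''(P_tf)\,|C_iP_tf|^2\le c\,(1-e^{-t})^{-2i-1}\big(P_ta(f)-a(P_tf)\big)
\]
and, when an invariant law $\mu$ satisfies the corresponding entropic inequality, the decay
\[
\Ent^a_\mu(P_tf)\le e^{-\kappa t(1-e^{-t})^{2N}}\Ent^a_\mu f .
\]
The proof in \cite{M} computes $\Gamma$ operators of entropic type, builds one functional for each bracket, and bounds its derivative through a table of ten kinds of products. These functionals are then combined by means of two recursively defined sequences of small parameters. The decay comes from a further differential inequality for the resulting modified entropy.

\bigskip

Our purpose is to prove both theorems more simply. We use the single quadratic form
\begin{equation}\label{EqHankel}
Q_t(y)=\sum_{i,j=0}^N h_{i+j}(t)\,y_i\cdot y_j,\qquad h_k(t)=(1-e^{-t})^{k+1}\,q^{(2N-k)^2},
\end{equation}
evaluated at $y_i=C_iP_tf$, where $q$ is one large number. A bracket with $B_0$ raises an index by one, so that the matrix $(h_{i+j})$ turns into $(h_{i+j-1})$. Since $\ln h_k$ is a convex parabola in $k$, both matrices, once normalized by their diagonals, have entries $q^{-(i-j)^2}$. They are thus almost diagonal. For the first matrix this means that $Q_t$ is positive. For the second it means that the brackets produce a positive term. No induction on the brackets and no hierarchy of parameters is needed. The entropy enters through a convexity property, and the decay is deduced from the regularization estimate, with no modified entropy.

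Several ingredients are borrowed. Weights vanishing like powers of $t$ are due to H\'erau \cite{Herau}. Log-convex coefficients for the mixed terms are used by Villani \cite{Villani}, and by Beauchard and Zuazua \cite{BZ} for constant matrices. Quadratic Lyapunov functions for chains with uncertain gains are also classical in observer theory \cite{GK}. For the convexity in Lemma~\ref{LemConvex}, see Chafa\"i \cite{Chafai}. Combining regularization with a functional inequality is a familiar device (see \cite[Remark 3.31]{CG} and the proof of \cite[Corollary 12]{M}), and so is iterating a short-time gain (see for instance \cite{RG}). What we have not seen elsewhere is the form \eqref{EqHankel} and the way it replaces the computation of \cite{M,Villani}.

For linear drifts, short proofs of regularization are available through the controllability Gramian \cite{BGHKM,PR}. They rely on the bracket relations having constant coefficients, which is not assumed here. Porretta and Redaelli \cite{PR} treat nonlinear cascades by doubling the variables; they obtain Lipschitz and total variation estimates rather than entropic ones.

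\bigskip

Section~\ref{SecGamma} contains three elementary lemmas, and Section~\ref{SecGeneral} the two theorems. We then recover the two applications highlighted in \cite{M}: the optimal rate for Ornstein--Uhlenbeck processes, which sharpens a result of Arnold and Erb \cite{AE}, and, in Section~\ref{SecGraph}, the log-Sobolev inequality for interacting particles. No result of \cite{M} is used.

\subsubsection*{General notations and conventions}

We write $|\cdot|$ for Euclidean and operator norms, and $Q(\cdot,\cdot)$ for the polarization of a quadratic form $Q$. A continuous function $a:[0,\infty)\to\R$ is \emph{admissible} if, on $(0,\infty)$, it is $\mathcal C^4$, $a''>0$, and $1/a''$ is concave. Examples are $u^2$ and $u\ln u$. Being positive and concave on a half-line, $1/a''$ is nondecreasing, so $a''$ is bounded on each $[\varepsilon,\infty)$. For $f\ge 0$ in $L^1(\nu)$, set $\Ent^a_\nu f=\nu(a(f))-a(\nu f)$.

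Let $\A$ be the space of smooth functions with all derivatives of polynomial growth. Let $\A_p\subset\A$ consist of those with a positive infimum, and $\A_b\subset\A_p$ of those which are moreover constant outside a compact set.

As in \cite{M}, the diffusion $X$ does not explode, and $L$ and $P_t$ preserve $\A$. We understand the latter in the usual sense, which is the one that justifies semigroup interpolation: for $f\in\A$, the function $P_tf(x)$ is a smooth solution of $\partial_tu=Lu$, and its polynomial bounds are locally uniform in $t$. By the Burkholder--Davis--Gundy inequality, $\sup_{s\le t}|X_s|$ then has moments of all orders. Finally, we set
\[
\cL=L-\partial_t,\qquad \alpha(t)=1-e^{-t}.
\]

\section{Gamma calculus}\label{SecGamma}

\begin{lem}\label{LemConvex}
Let $a$ be admissible. For any nonnegative quadratic form $Q$, the map $(u,y)\mapsto a''(u)Q(y)$ is convex on $\{u>0\}$. Consequently, let $u(t,x)>0$ and $y(t,x)$ be smooth, with $\cL u=0$, and let $(Q_t)$ be a smooth family of nonnegative quadratic forms. Then
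\[
\cL\,a(u)=a''(u)\,\Gamma u,\qquad
\cL\big(a''(u)Q_t(y)\big)\ge a''(u)\big(2Q_t(y,\cL y)-\dot Q_t(y)\big).
\]
\end{lem}

\begin{proof}
We have $a''(u)Q(y)=\sup_w\{2Q(w,y)-Q(w)/a''(u)\}$, a supremum of convex functions of $(u,y)$. The rest follows from the chain rule for $v=(u,y)$,
\[
\cL\big(F(t,v)\big)=\na F\cdot\cL v-\partial_tF+\sum_{j\ge1}\na^2F(B_jv,B_jv),
\]
whose last sum is nonnegative when $F(t,\cdot)$ is convex.
\end{proof}

\begin{lem}\label{LemMax}
Let $G$ be $\mathcal C^2$ on $[0,\infty)\times\R^d$, with polynomial growth in $x$ locally uniformly in $t$. If $\cL G\ge0$, then $G(t,\cdot)\le P_t\big(G(0,\cdot)\big)$.
\end{lem}

\begin{proof}
By It\^o's formula, $\big(G(t-s,X_s)\big)_{s\le t}$ is a local submartingale. It is dominated by an integrable variable, hence it is a submartingale.
\end{proof}

\begin{lem}\label{LemDensity}
Let $\mu$ be an invariant law and $t,\theta\ge0$. If $\Ent^a_\mu(P_tf)\le\theta\Ent^a_\mu f$ for all $f\in\A_b$, the same holds for all $f\ge0$ with finite entropy.
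\end{lem}

\begin{proof}
Subtracting an affine function, assume $a(1)=a'(1)=0$. The truncations $f_k=(f\vee k^{-1})\wedge k$ satisfy $0\le a(f_k)\le a(f)$, so they converge to $f$ in $L^1(\mu)$ and $\Ent_\mu^af_k\to\Ent_\mu^af$. Each $f_k$ is an $L^1(\mu)$ limit of elements of $\A_b$ with values in $[k^{-1},k]$, where $a$ is Lipschitz. We thus find $g_k\in\A_b$ with $g_k\to f$ in $L^1(\mu)$ and $\Ent^a_\mu g_k\to\Ent^a_\mu f$. Then $P_tg_k\to P_tf$ in $L^1(\mu)$, and Fatou's lemma along a subsequence concludes.
\end{proof}

\section{General results}\label{SecGeneral}

Below, $C_i$ and $R_i$ are $n$-tuples of vector fields and $Z_i$ is a field of $n\times n$ matrices, all with coefficients in $\A$. Brackets are taken componentwise, and $a$ is admissible.

\begin{thm}\label{ThmEll}
Let $N\ge0$ and $\lambda,\Lambda,m>0$. Assume that:
\begin{enumerate}[(i)]
\item $[B_0,C_i]=Z_{i+1}C_{i+1}+R_{i+1}$ for $0\le i\le N$, with $C_{N+1}=0$;
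\item $[B_j,C_i]=0$ for $0\le i\le N$ and $j\ge1$;
\item $\frac12(Z_i+Z_i^T)\ge\lambda$ and $|Z_i|\le\Lambda$ for $1\le i\le N$;
\item $|C_0f|^2\le m\Gamma f$ and $|R_{i+1}f|^2\le m\sum_{l\le i}|C_lf|^2$ for $0\le i\le N$ and $f\in\A$.
\end{enumerate}
Set
\[
q=\max\Big\{5,\ \frac{N+1}\lambda\big(\Lambda+(N+1)(1+\sqrt m)\big)\Big\},\qquad c=4\lambda m\,q^{(2N+1)^2}.
\]
Then, for all $f\in\A_p$ and $t>0$, at every point of $\R^d$,
\begin{equation}\label{EqEll}
a''(P_tf)\sum_{i=0}^N(1-e^{-t})^{2i+1}|C_iP_tf|^2\le c\,\big(P_ta(f)-a(P_tf)\big).
\end{equation}
\end{thm}

\begin{thm}\label{ThmCoer}
Assume in addition that, for some $\delta,K>0$ and all $f\in\A_p$:
\begin{enumerate}[(a)]
\item $\sum_{i=0}^N|C_if|^2\ge\delta|\na f|^2$;
\item $\Ent^a_\mu f\le K\int a''(f)|\na f|^2\dd\mu$, where $\mu$ is an invariant law of $P_t$.
\end{enumerate}
Set $\beta=\min\{1,\delta/(cK)\}$ and $\kappa=\beta/(4\cdot9^N)$. Then, for all $t>0$ and all $f\ge0$ with finite entropy,
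\[
\Ent^a_\mu(P_tf)\le e^{-\kappa t(1-e^{-t})^{2N}}\Ent^a_\mu f .
\]
\end{thm}

\textbf{Remark:} These are Theorems 9 and 10 of \cite{M}, without the approximation hypothesis made there. In \cite{M}, the upper bound in (iii) is printed for the symmetric part of $Z_i$, but the proof uses it for $|Z_i|$ (see the table in the proof of Lemma 11 there). This reading is necessary: an example after the proofs shows that \eqref{EqEll} is false otherwise.

\bigskip

The only computation is the following one, which concerns vectors $y=(y_0,\dots,y_N)$ with $y_i\in\R^n$.

\begin{lem}\label{LemHankel}
Let $Q_t$ be given by \eqref{EqHankel}, with $q$ as in Theorem~\ref{ThmEll}. Then
\begin{equation}\label{EqPos}
Q_t(y)\ge\frac12\sum_{i=0}^N\alpha^{2i+1}|y_i|^2 .
\end{equation}
Moreover, let $w_j=Z_{j+1}y_{j+1}+r_j$ for $0\le j\le N$, where $y_{N+1}=0$, the matrices $Z_j$ satisfy (iii), and $|r_j|\le\sqrt m\sum_{l\le j}|y_l|$. Then
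\begin{equation}\label{EqDer}
2Q_t(y,w)-\dot Q_t(y)\ge-2\lambda\,q^{(2N+1)^2}|y_0|^2 .
\end{equation}
\end{lem}

\begin{proof}
Define $h_k=\alpha^{k+1}q^{(2N-k)^2}$ for $-1\le k\le 2N$. For $0\le i,l\le N$,
\begin{equation}\label{EqGauss}
h_{i+l}=q^{-(i-l)^2}\sqrt{h_{2i}h_{2l}},\qquad
h_{i+l-1}=q^{-(i-l)^2}\sqrt{h_{2i-1}h_{2l-1}}.
\end{equation}
Since $0\le\alpha,\dot\alpha\le1$, we also have, for $0\le k\le2N$,
\begin{equation}\label{EqDecr}
h_k\le\frac{h_{k-1}}q,\qquad 0\le\dot h_k\le(2N+1)\frac{h_{k-1}}q .
\end{equation}
As $2\sum_{k\ge1}q^{-k^2}\le 2/(q-1)\le\frac12$, the first identity in \eqref{EqGauss} gives $Q_t(y)\ge\frac12\sum_ih_{2i}|y_i|^2$, whence \eqref{EqPos}.

Put $\xi_i=\sqrt{h_{2i-1}}\,|y_i|$ and $\sigma=\sum_{i=0}^N\xi_i$. The second identity in \eqref{EqGauss} reads
\begin{equation}\label{EqXi}
h_{i+l-1}|y_i||y_l|=q^{-(i-l)^2}\xi_i\xi_l .
\end{equation}
The left side of \eqref{EqDer} equals
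\[
2\sum_{i\ge0,\ l\ge1}h_{i+l-1}\,y_i\cdot Z_ly_l\;+\;2\sum_{i,j\ge0}h_{i+j}\,y_i\cdot r_j\;-\;\sum_{i,l\ge0}\dot h_{i+l}\,y_i\cdot y_l .
\]
In the first sum, the terms $i=l$ contribute at least $2\lambda\sum_{i\ge1}\xi_i^2$. By \eqref{EqXi}, the other terms total at most $2\Lambda\sigma^2/q$ in absolute value. In the second sum, $h_{i+j}\le h_{i+l-1}/q$ for $l\le j$, so its contribution is at most $2(N+1)\sqrt m\,\sigma^2/q$ in absolute value. The third sum is bounded by $(2N+1)\sigma^2/q$, by \eqref{EqDecr} and \eqref{EqXi}. Given the choice of $q$, these three errors add up to at most
\[
\frac{2\lambda\sigma^2}{N+1}\le2\lambda\sum_{i\ge0}\xi_i^2 .
\]
What remains is $-2\lambda\xi_0^2=-2\lambda h_{-1}|y_0|^2$, which is \eqref{EqDer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEll}]
Let $u=P_tf$ and $y_i=C_iu$. By (ii) and (i),
\[
\cL y_i=[L,C_i]u=[B_0,C_i]u=Z_{i+1}y_{i+1}+R_{i+1}u,
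\]
so by (iv), Lemma~\ref{LemHankel} applies to $w=\cL y$ at each point $(t,x)$. Let
\[
G=a''(u)\,Q_t(y)+\tfrac c2\,a(u).
\]
Lemma~\ref{LemConvex}, \eqref{EqDer} and (iv) give
\[
\cL G\ge2\lambda q^{(2N+1)^2}a''(u)\big(m\Gamma u-|C_0u|^2\big)\ge0 .
\]
Since $u\ge\inf f>0$, the function $G$ has polynomial growth. Since $Q_0=0$, Lemma~\ref{LemMax} yields $G(t,\cdot)\le\frac c2P_ta(f)$. With \eqref{EqPos}, this is \eqref{EqEll}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCoer}]
By Lemma~\ref{LemDensity} we may take $f\in\A_b$. Let $H(t)=\Ent^a_\mu(P_tf)$. Apply \eqref{EqEll} at time $s$ to the function $P_tf$, integrate with respect to $\mu$, and use (a) and (b):
\[
\frac\delta K\,\alpha(s)^{2N+1}H(t+s)\le c\,\big(H(t)-H(t+s)\big).
\]
For $s\le1$ we have $\alpha(s)\ge s/2$ and $\ln(1+s)\ge s/2$, so that
\[
H(t+s)\le\frac{H(t)}{1+\beta\alpha(s)^{2N+1}}\le e^{-\frac\beta4s\,\alpha(s)^{2N}}H(t).
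\]
Given $t>0$, iterate this bound $\lceil t\rceil$ times from time $0$, with $s=t/\lceil t\rceil$. Either $s=t$ or $s>\frac12$, and in both cases $\alpha(s)\ge\alpha(t)/3$. The result follows.
\end{proof}

\textbf{Remark:} The constants do not depend on $d$ or $n$, and $c$ does not depend on $a$. They also meet the quantitative bounds stated in \cite{M} after the proof of Theorem 10. Indeed, let $N\ge1$, $\delta,\lambda\le1\le\Lambda,K,m$, and $\Theta=\frac{100}\lambda(N^2+\Lambda^2/\lambda+m)$. Then $q\le\Theta^{3/2}$, whence $c\le\Theta^{15N^2}$ and $\kappa\ge\delta\,\Theta^{-16N^2}/K$. The exponent given in \cite{M} is $20N^2$.

\bigskip

\textbf{Example:} We show that $|Z_i|$ has to be bounded in (iii). For $(x,v,z)\in\R^2\times\R^2\times\R$, let $Z=I+z^3J$, where $J$ is the rotation by $\pi/2$, and
\[
L=\Delta_v+v\cdot Z\na_x-z^3\partial_z,\qquad C_0=\na_v,\quad C_1=-\na_x,\quad Z_1=Z,\quad R_1=R_2=0 .
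\]
Conditions (i), (ii) and (iv) hold with $N=m=1$, and $Z+Z^T=2I$. The process is explicit, with $z_s=z(1+2sz^2)^{-1/2}$, and $P_t$ preserves $\A$. Let $g=x\cdot e_1$ and
\[
\eta(s)=\int_s^1Z(z_\tau)e_1\dd \tau=(1-s)e_1+(z_s-z_1)Je_1 .
\]
As $z\to\infty$, we have $|C_0P_1g|^2=|\eta(0)|^2\sim z^2$, whereas
\[
P_1g^2-(P_1g)^2=2\int_0^1|\eta(s)|^2\dd s\le2+\ln(1+2z^2).
\]
Taking $a(u)=u^2$ and $f=2+\sin(\varepsilon g)$ with $\varepsilon\to0$, we see that \eqref{EqEll} fails for every $c$.

\subsection*{Application to Ornstein--Uhlenbeck processes}

Let $Lf=-(Bx)\cdot\na f+\operatorname{div}(D\na f)$, with constant matrices $B$ and $D=D^T\ge0$. Assume that no nonzero $B^T$-invariant subspace lies in $\ker D$. Then $\bigcap_k\ker\big(D(B^T)^k\big)=\{0\}$, so there is a least $M$ such that $\sum_{k=0}^MB^kD(B^T)^k>0$. This is the number of brackets in H\"ormander's condition. Assume also that the least real part $\rho$ of an eigenvalue of $B$ is positive, and let $\ell$ be the largest size of a Jordan block whose eigenvalue has real part $\rho$. The matrix $\Sigma=2\int_0^\infty e^{-sB}De^{-sB^T}\dd s$ is then positive definite. Set $A_t=\Sigma^{-1/2}e^{-tB}\Sigma^{1/2}$.

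\begin{cor}\label{CorOU}
The Gaussian law $\mu=\mathcal N(0,\Sigma)$ is the only invariant law. For every admissible $a$ and every $t\ge0$,
\begin{equation}\label{EqExact}
\sup_{0<\Ent^a_\mu f<\infty}\frac{\Ent^a_\mu(P_tf)}{\Ent^a_\mu f}=|A_t|^2 .
\end{equation}
Moreover, there are $c',\kappa>0$ such that, for all $t\ge0$,
\[
\frac1{c'}(1+t^{2(\ell-1)})e^{-2\rho t}\le|A_t|^2\le\min\Big\{c'(1+t^{2(\ell-1)})e^{-2\rho t},\ e^{-\kappa t(1-e^{-t})^{2M}}\Big\}.
\]
\end{cor}

This contains \cite[Corollary 12 and Proposition 13]{M}. For $a(u)=u^2$, the identity \eqref{EqExact} is proved by Arnold, Schmeiser and Signorello \cite{ASS}. The argument below is the classical one of second quantization (see \cite{CMG}), and we claim no novelty for it.

\begin{proof}
Starting from $x$, the law of $X_t$ is $\mathcal N(e^{-tB}x,\Sigma-e^{-tB}\Sigma e^{-tB^T})$, which gives the first assertion. In the variable $\Sigma^{-1/2}x$, the law $\mu$ becomes the standard Gaussian law $\gamma$, and $P_t$ becomes $T_{A_t}$, where, for $|A|\le1$,
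\[
T_Af(x)=\int f\big(Ax+(I-AA^T)^{1/2}z\big)\,\gamma(\mathrm dz).
\]
These operators preserve $\gamma$ and satisfy $T_AT_{A'}=T_{A'A}$ and $\na T_Af=A^TT_A\na f$. For $f\in\A_p$, let $\cI(f)=\int a''(f)|\na f|^2\dd\gamma$. By Lemma~\ref{LemConvex} and Jensen's inequality,
\[
\cI(T_Af)\le|A|^2\,\cI(f).
\]
The semigroup $U_s=T_{e^{-s}I}$ has generator $\Delta-x\cdot\na$, so $\Ent^a_\gamma f=\int_0^\infty\cI(U_sf)\dd s$. Since it commutes with $T_A$, we get
\begin{equation}\label{EqTwo}
\Ent^a_\gamma(T_Af)=\int_0^\infty\cI(T_AU_sf)\dd s\le|A|^2\Ent^a_\gamma f,\qquad \Ent^a_\gamma f\le\tfrac12\cI(f).
\end{equation}
With Lemma~\ref{LemDensity}, this proves the upper bound in \eqref{EqExact}. Conversely, taking $f=1+\varepsilon\varphi$ with $\varepsilon\to0$ shows that the supremum is at least $\operatorname{Var}_\gamma(T_{A_t}\varphi)/\operatorname{Var}_\gamma\varphi$. This holds for nonconstant $\varphi$ in $\mathcal C^\infty_c$, hence in $L^2(\gamma)$ by density. Linear functions then give $|A_t|^2$.

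By the Jordan decomposition, $|A_t|^2$ is comparable to $(1+t^{2(\ell-1)})e^{-2\rho t}$. For the last bound, return to the original variable and apply Theorem~\ref{ThmCoer} with $N=M$ and
\[
C_i=D^{1/2}(B^T)^i\na,\quad Z_i=I,\quad R_i=0\quad(i\le M),\qquad R_{M+1}=D^{1/2}(B^T)^{M+1}\na .
\]
Conditions (i)--(iii) hold because $[B_0,\na]=B^T\na$. Condition (a) is the definition of $M$, and it implies the bound on $R_{M+1}$ in (iv). Condition (b) holds with $K=|\Sigma|/2$, by \eqref{EqTwo}.
\end{proof}

\section{Interacting particles on a graph}\label{SecGraph}

The log-Sobolev inequalities of \cite[Section 4]{M} do not rest on the two theorems. For completeness, we derive them from Lemma~\ref{LemConvex} and the standard synchronous coupling, as in \cite{CG}.

\subsection{Settings}

Take a connected graph on $\{0,\dots,N\}$. Each edge $\{i,j\}$ carries an even potential $W_{ij}\in\A$ with $\na^2W_{ij}\ge\lambda_{ij}>0$. Let $V\subset(\R^d)^{N+1}$ be either $\{x_0=0\}$ (the fixed problem) or $\{\sum_ix_i=0\}$ (the centered problem). On $V$, consider
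\[
\mathrm dX_t=-\na U(X_t)\dd t+\sqrt{2S}\dd \mathbf B_t,\qquad U(x)=\sum_{\{i,j\}}W_{ij}(x_i-x_j),
\]
where $\mathbf B$ is a Brownian motion and $S\ge0$ is a constant symmetric operator on $V$, possibly degenerate. On $V$ we have $\na^2U\ge\rho_V$, where
\[
\rho_V=\min_{x\in V,\ |x|=1}\ \sum_{\{i,j\}}\lambda_{ij}|x_i-x_j|^2>0
\]
is the Dirichlet eigenvalue or the spectral gap of the graph.

\subsection{Main results}

\begin{prop}\label{PropGraph}
The semigroup contracts the Wasserstein distance $\mathcal W_2$ by the factor $e^{-\rho_Vt}$. It has a unique invariant law $\mu$, and for all admissible $a$ and $f\in\A_p$,
\[
\Ent^a_\mu f\le\frac{|S|}{2\rho_V}\int a''(f)|\na f|^2\dd\mu .
\]
\end{prop}

\begin{proof}
Since $x\cdot\na U(x)\ge\rho_V|x|^2$, all moments of $X_t$ are bounded in time. The derivatives of the flow solve linear equations with matrix $-\na^2U(X_t)\le0$ and with source terms polynomially bounded in $X_t$ and the lower derivatives. Hence $P_t$ preserves $\A$.

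Two solutions with the same noise satisfy $|X_t-X_t'|\le e^{-\rho_Vt}|X_0-X_0'|$, which gives the contraction. Together with the moment bounds, it also gives a unique invariant law, with moments of all orders, and the convergence $P_tf\to\mu f$. Finally it gives $|\na P_tf|\le e^{-\rho_Vt}P_t|\na f|$, so by Lemma~\ref{LemConvex} and Jensen's inequality,
\[
a''(P_tf)|\na P_tf|^2\le e^{-2\rho_Vt}P_t\big(a''(f)|\na f|^2\big).
\]
Insert this in $\Ent^a_\mu f=\int_0^\infty\!\int a''(P_tf)\,\Gamma(P_tf)\dd\mu\dd t$, using $\Gamma g\le|S||\na g|^2$.
\end{proof}

\subsection{Chain of particles}

Let the edges be $\{k-1,k\}$ for $1\le k\le N$, with $\lambda_{k-1,k}=\lambda$. For both choices of $V$, the Cauchy--Schwarz inequality gives
\[
|x|^2\le\sum_{i=1}^N|x_i-x_0|^2\le\frac{N(N+1)}2\sum_{k=1}^N|x_k-x_{k-1}|^2 .
\]
Thus $\rho_V\ge2\lambda/(N(N+1))$, and Proposition~\ref{PropGraph} with $a(u)=u\ln u$ is a log-Sobolev inequality with constant $|S|N(N+1)/(4\lambda)$.

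\bigskip

\textbf{Remark:} If $W_{ij}(x)=|x|^2/2$, then $\mu$ is Gaussian, its covariance solves $H\Sigma+\Sigma H=2S$ with $H=\na^2U$, and the best constant is $|\Sigma|/2$. For $S=I$ this is $1/(2\rho_V)$, of order $N^2$. If the noise acts only on the two end particles, however, then $|\Sigma|\le\operatorname{tr}(H^{-1}S)=O(N)$, because $|x_0|^2,|x_N|^2\le N\,x\cdot Hx$ on $V$. We therefore do not claim that $N^2$ is optimal in that case, as is stated in the introduction of \cite{M}.

\begin{thebibliography}{99}

\bibitem{AE} A.~Arnold and J.~Erb. Sharp entropy decay for hypocoercive and non-symmetric Fokker--Planck equations with linear drift. arXiv:1409.5425.

\bibitem{ASS} A.~Arnold, C.~Schmeiser and B.~Signorello. Propagator norm and sharp decay estimates for Fokker--Planck equations with linear drift. arXiv:2003.01405.

\bibitem{BE} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985.

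\bibitem{BGHKM} F.~Baudoin, M.~Gordina, D.~Herzog, J.~Kim and T.~Melcher. Functional inequalities for a family of infinite-dimensional diffusions with degenerate noise. arXiv:2311.01440.

\bibitem{BZ} K.~Beauchard and E.~Zuazua. Large time asymptotics for partially dissipative hyperbolic systems. \emph{Arch. Ration. Mech. Anal.} 199 (2011), 177--227.

\bibitem{CG} P.~Cattiaux and A.~Guillin. Semi log-concave Markov diffusions. arXiv:1303.6884.

\bibitem{Chafai} D.~Chafa\"i. Entropies, convexity, and functional inequalities. \emph{J. Math. Kyoto Univ.} 44 (2004), 325--363.

\bibitem{CMG} A.~Chojnowska-Michalik and B.~Goldys. Nonsymmetric Ornstein--Uhlenbeck semigroup as second quantized operator. \emph{J. Math. Kyoto Univ.} 36 (1996), 481--498.

\bibitem{GK} J.-P.~Gauthier and I.~Kupka. \emph{Deterministic Observation Theory and Applications}. Cambridge University Press, 2001.

\bibitem{Herau} F.~H\'erau. Short and long time behavior of the Fokker--Planck equation in a confining potential and applications. \emph{J. Funct. Anal.} 244 (2007), 95--118.

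\bibitem{M} P.~Monmarch\'e. Generalized $\Gamma$ calculus and application to interacting particles on a graph. \emph{Potential Anal.} 50 (2019), 439--466. arXiv:1510.05936. Statement numbers refer to the version of February 2018.

\bibitem{PR} A.~Porretta and D.~F.~Redaelli. Hypocoercivity estimates via maximum principle in short and long time scales. arXiv:2611.26851.

\bibitem{RG} M.~Roschkowski and H.~Gernandt. A toolbox for quantitative rate comparisons of the long- and short-time decay of degenerately dissipative systems. arXiv:2612.15865.

\bibitem{Villani} C.~Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\end{thebibliography}

\end{document}
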